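# Nonequilibrium fluctuations of coagulating and fragmenting Brownian particles in the kinetic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brownian clusters that merge at short range and may split, on the torus of dimension two or three. The scaling is kinetic, so each cluster reacts at a rate of order one. We prove a central limit theorem for the empirical measure, out of equilibrium and for arbitrary finite times. The limit is the Ornstein–Uhlenbeck process given by the linearized Smoluchowski equation. This establishes the fluctuation law conjectured by Ranjbar and Rezakhanlou, for bounded rates and for nonincreasing diffusivities bounded away from zero. The law was previously known in equilibrium in the plane. The proof compares different interaction ranges through two-particle Dynkin formulas, following an idea of Chen and Fan, and does not use the BBGKY hierarchy.

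## 1. Introduction

Smoluchowski's equation describes the concentrations of clusters in a colloid. Its derivation from Brownian particles is a law of large numbers. In this paper we determine the Gaussian correction to that law.

Informally, the model is as follows. Let $d\in\{2,3\}$ and $\mathbb T=\mathbb R^d/\mathbb Z^d$. The number of particles is of order $N$, and the interaction range is
$$\varepsilon=N^{-1}\quad(d=3),\qquad \varepsilon=e^{-N}\quad(d=2).$$
Let $V$ be a smooth radial probability density supported in the unit ball, and let $V_\varepsilon=\varepsilon^{-d}V(\cdot/\varepsilon)$. A particle has a position $x\in\mathbb T$ and a mass $m\in\mathbb N=\{1,2,\dots\}$.

* A particle of mass $m$ diffuses with generator $D_m\Delta$.
* An unordered pair $(x,m),(y,n)$ merges at rate $N^{-1}\alpha_{mn}V_\varepsilon(x-y)$. The product has mass $m+n$. It is placed at $x$ with probability $m/(m+n)$, and otherwise at $y$.
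* A particle $(x,m+n)$ splits into $(x,m)$ and $(y,n)$ at rate $b_{mn}V_\varepsilon(x-y)\,dy$.

With this scaling, a given pair comes within range at a rate of order $1/N$, and then reacts with probability of order one. Correlations at distance $\varepsilon$ therefore survive in the limit. They multiply both reaction rates by a factor $\theta_{mn}\in(0,1]$, defined in Section 2.1.

These correlations also make fluctuations hard to analyze. At a typical instant no pair is within range, yet the reaction term must be identified up to $o(N^{-1/2})$. Out of equilibrium there is no explicit reference measure with which to do this.

### 1.1. Main result and applications

Let $\mu_t=N^{-1}\sum_i\delta_{(x_i(t),m_i(t))}$. For a test function $J=(J_m(x))$, put $\tilde J_{mn}=J_{m+n}-J_m-J_n$. The weak form of Smoluchowski's equation is
$$\frac d{dt}\langle J,f\rangle=\sum_m\int D_m\Delta J_m\,f_m+\sum_{m,n}\theta_{mn}\int\tilde J_{mn}\Big(\tfrac12\alpha_{mn}f_mf_n-b_{mn}f_{m+n}\Big).\tag{1.1}$$
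Theorem 5.1 states that, for Poisson initial data, $\sqrt N(\mu_t-f_t)$ converges to the solution of the linearization of (1.1) around $f$. The linearized equation is driven by a Gaussian noise that is white in time, with variance rate
$$\mathcal Q_t(J)=\sum_m2D_m\int|\nabla J_m|^2f_m+\sum_{m,n}\theta_{mn}\int\tilde J_{mn}^2\Big(\tfrac12\alpha_{mn}f_mf_n+b_{mn}f_{m+n}\Big).\tag{1.2}$$

**Remark 1.1 (Number of clusters).** Take $D$ and $\alpha$ constant, $b=0$, and a uniform initial number density $n_0$. The number density at time $t$ is $n_t=n_0/(1+\theta\alpha n_0t/2)$. The theorem shows that the number of clusters, centered at $Nn_t$ and divided by $\sqrt N$, is asymptotically normal with variance
$$\tfrac13n_t+\tfrac23\,n_t^4/n_0^3 .$$
To see this, use the solution $J_s=(n_t/n_s)^2$ of the backward equation (4.2).

**Remark 1.2 (Scope).** We work on the torus and prove convergence of finite-dimensional distributions. Neither detailed balance nor smallness of the data or of the time is assumed. Unbounded rates and diffusivities tending to zero are not covered.

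### 1.2. Key ideas

Chen and Fan [3] treated an annihilation term supported in a shrinking neighborhood of a diagonal. They showed that the width of this neighborhood can be changed uniformly in $N$. Their argument uses Dynkin's formula for two-particle functionals and bounds the three-particle terms by comparison with independent particles. Only low moments are then needed to identify the limit. We make this comparison of widths accurate to $o(N^{-1/2})$.

Replacing the range $\varepsilon$ by a range $\rho$ costs about $\rho^2$. The resulting quadratic term has a natural bound of order $(N\rho^3)^{-1}$. No choice of $\rho$ makes both errors $o(N^{-1/2})$, so we pass through two ranges,
$$\delta=N^{-2/7}\qquad\text{and}\qquad \ell=N^{-1/7}.$$
The first step, from $\varepsilon$ to $\delta$, costs $\delta^2$. The second step is applied only to the stochastic convolution that carries the noise. The kernel that connects $\delta$ to $\ell$ vanishes near the diagonal, while each increment of the noise is supported in a much smaller ball. Hence the bracket term in Itô's formula is exactly zero.

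Several tools are borrowed. The two-particle corrector is due to Hammond and Rezakhanlou [9, 10]. The use of the monotonicity of $D^{d/2}p_{Dt}$ in $D$, where $p$ is the heat kernel, comes from [11, 15, 20]. Subtracting a stochastic convolution is the method of Da Prato and Debussche [5]. The two-step replacement is in the spirit of the second-order Boltzmann–Gibbs principle [7].

### 1.3. Literature

Lang and Nguyen [14] derived Smoluchowski's equation with constant coefficients, and Sznitman [19] proved propagation of chaos for annihilating Brownian spheres. The kinetic limit with mass-dependent coefficients was obtained in [9, 10, 20]; see the survey [8].

The closest work is that of Ranjbar and Rezakhanlou [17]. They studied the coagulating and fragmenting system in the plane and conjectured the Ornstein–Uhlenbeck description of its fluctuations. They proved it in equilibrium under detailed balance. We know of no earlier nonequilibrium result in the kinetic limit, even with constant coefficients and no fragmentation.

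Nonequilibrium central limit theorems are known for one-dimensional reactions [6], moderate interactions [16], and annihilation through membranes [4]. In those settings, short-range correlations do not change the coefficients. For the spatially homogeneous Marcus–Lushnikov process, see [13] and the recent convergence rates in [2]. The analogous theorem for the hard sphere gas was proved for short times in [1].

Section 2 contains preliminaries. Sections 3 and 4 treat the particle system and the limiting equations. The theorem is stated in Section 5 and proved in Section 6, apart from one proposition whose proof occupies Section 7.

## 2. Preliminaries

Fix $T<\infty$ and take $N$ large. We write $X\lesssim Y$ for $X\le CY$, and $X\preceq Y$ for $X\le C(\log N)^CY$. Constants may depend on $T$, the data and fixed test functions. They do not depend on $N$, on times in $[0,T]$, on masses, or on the scale parameters. For random variables, $X=\tilde O(a_N)$ means that $X/(a_N(\log N)^C)$ is tight for some $C$. The letter $K$ denotes an arbitrarily large fixed exponent.

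### 2.1. The two-particle problem

Let $0\le\alpha\le C$ and $C^{-1}\le D\le C$. Put $G(x)=(4\pi|x|)^{-1}$ if $d=3$, and $G(x)=(2\pi)^{-1}\log(1/|x|)$ if $d=2$. The equation
$$ND\,\Delta U=\alpha V_\varepsilon U$$
has a positive smooth radial solution, which is nondecreasing in $|x|$. Normalize it to equal $1$ at infinity if $d=3$, and on the unit circle if $d=2$. With $\theta^N=\int V_\varepsilon U$, the divergence theorem gives
$$U=1-\frac{\alpha\theta^N}{ND}\,G\quad\text{on }|x|\ge\varepsilon,\qquad |\nabla U|\lesssim N^{-1}(|x|\vee\varepsilon)^{1-d}.\tag{2.1}$$

If $d=3$, scaling shows that $\theta:=\theta^N$ is independent of $N$. If $d=2$, (2.1) gives $\theta^N=U|_{|x|=\varepsilon}+O(1/N)=1-\alpha\theta^N/(2\pi D)+O(1/N)$. In that case we set $\theta=2\pi D/(2\pi D+\alpha)$. In both dimensions,
$$\theta^N=\theta+O(1/N).\tag{2.2}$$

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. For $N^{-1/3}\le\rho\le N^{-1/7}$, put $\chi_\rho=\chi(|\cdot|/\rho)$ and
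$$\varphi=\chi_\rho(1-U),\qquad k_\rho=\Delta(\chi_\rho G)+\delta_0 .$$
Then $k_\rho$ is smooth and radial, is supported in $\{\rho/2\le|x|\le\rho\}$, and has integral $1$. It does not depend on $\alpha$ or $D$.

**Lemma 2.1.** *We have*
$$ND\Delta\varphi=-\alpha V_\varepsilon U+\alpha\theta^Nk_\rho .\tag{2.3}$$
*There are even functions $\omega\le1$ and $\omega'$, supported in $\{|x|\le\rho\}$ and independent of $\alpha$ and $D$, such that $0\le\varphi\le\omega$, $|\nabla\varphi|\le\omega'$ and*
$$N\!\int\omega\preceq\rho^2,\quad N^2\!\int\omega^2\preceq\rho,\quad N\!\int\omega'\preceq\rho,\quad N\!\int\omega'^2\lesssim1 .\tag{2.4}$$
*Moreover $|k_\rho|\preceq\rho^{-d}$, and the Fourier transform of $k_\rho$ on $\mathbb R^d$ satisfies*
$$|\hat k_\rho(\xi)|\preceq(1+\rho|\xi|)^{-K},\qquad|\hat k_\rho(\xi)-1|\preceq\rho^2|\xi|^2,\qquad|\hat k_\rho(\xi)|\lesssim1+|\xi|.\tag{2.5}$$

*Proof.* Identity (2.3) follows from (2.1). On $\{|x|\le\rho\}$ take
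$$\omega=1\wedge CN^{-1}G,\qquad \omega'=CN^{-1}\big((|x|\vee\varepsilon)^{1-d}+\rho^{1-d}\log N\big).$$
Integration gives (2.4).

The function $\rho^dk_\rho(\rho\,\cdot)$ is even, has integral $1$ and is supported in a fixed annulus. All its derivatives are $O(\log N)$. This gives the remaining bounds. For the last one, use $|\hat k_\rho(\xi)-1|\lesssim\rho|\xi|\log N$. ∎

### 2.2. Assumptions and notation

**Assumption 2.2 (Diffusivities).** The sequence $D_m$ is nonincreasing, and $D_\infty:=\inf_mD_m>0$.

**Assumption 2.3 (Rates).** The rates $\alpha_{mn}=\alpha_{nm}\ge0$ are bounded. The rates $b_{mn}\ge0$ satisfy $\sup_k\sum_{m+n=k}b_{mn}<\infty$.

**Assumption 2.4 (Initial data).** The functions $f^0_m\ge0$ are smooth, and $\sup_x\sum_mm^2|\partial^\beta f^0_m(x)|<\infty$ for every multi-index $\beta$. The initial configuration is a Poisson process on $\mathbb T\times\mathbb N$ with intensity $Nf^0$.

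These assumptions are made throughout. We use the following notation.

* $p_t$ is the kernel of $e^{t\Delta}$ on $\mathbb T$. We set $(\mathcal Da)_m=D_m\Delta a_m$ and $P_t=e^{t\mathcal D}$.
* $D^+_{mn}=D_m+D_n$, $D^c_{mn}=D_mD_n/D^+_{mn}$ and $\lambda_{mn}=D_n/D^+_{mn}$.
* $U_{mn}$, $\varphi_{mn}$, $\theta^N_{mn}$ and $\theta_{mn}$ are the objects of Section 2.1 for the parameters $\alpha_{mn}$ and $D^+_{mn}$.
* For nearby $x,y$, let $c_{mn}(x,y)=y+\lambda_{mn}(x-y)=c_{nm}(y,x)$.
* A family of functions on $\mathbb T$ indexed by masses is *smooth* if each derivative is bounded uniformly in the masses.
* A time-dependent family is *admissible* if it is $C^1$ in time and both it and its time derivative are smooth, uniformly in time. Families $H_{mn}$ with two indices are symmetric in $m,n$.
* $|H|_\rho=\|H\|_\infty+\rho\|\nabla H\|_\infty$, where the suprema include the masses.

For a family of distributions $a=(a_m)$ and $\xi\in(2\pi\mathbb Z)^d$, put $\langle\xi\rangle=1+|\xi|$ and $w_r(\xi)=(1+r^2|\xi|^2)^{3/2}$. Define
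$$[a](\xi)=\sum_m|\hat a_m(\xi)|,\qquad \|a\|_{r,\sigma}^2=\sum_\xi\frac{\langle\xi\rangle^{2\sigma}[a](\xi)^2}{w_r(\xi)^2},\qquad |\!|\!|a|\!|\!|^2_{r,\sigma}=\int_0^T\|a_t\|^2_{r,\sigma}dt .$$
We omit $\sigma$ when it is $0$. These norms decrease as $r$ increases, and $[P_ta](\xi)\le e^{-D_\infty t|\xi|^2}[a](\xi)$. Powers of a small scale are written as for $d=3$; they are also valid upper bounds for $d=2$.

The point $c_{mn}$ is chosen so that the two-particle generator separates:
$$(D_m\Delta_x+D_n\Delta_y)\big[q(x-y)H(c_{mn})\big]=D^+_{mn}\Delta q(x-y)\,H(c_{mn})+q(x-y)\,D^c_{mn}\Delta H(c_{mn}).\tag{2.6}$$

## 3. Coagulating and fragmenting diffusion system

### 3.1. Configuration process

The dynamics conserve mass. Given the total mass, the number of particles and the jump rates are bounded. The process is therefore constructed by running independent Brownian motions between successive jumps. Let $L$ be its generator.

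Let $\bar M=1+\sum_mm\int f^0_m$. With probability tending to one, the total mass is at most $\bar MN$. This event is determined at time zero. We work on it from now on, and **$\mathbb E$ denotes expectation restricted to this event**. This does not affect convergence in probability or in law.

If $a_m=0$ for $m>\bar MN$, the Cauchy–Schwarz inequality gives
$$[a](\xi)^2\preceq\sum_mm|\hat a_m(\xi)|^2.\tag{3.1}$$

### 3.2. Comparison with independent particles

**Lemma 3.1.** *For every $k$ there is $C_k$ such that, for $t\le T$ and measurable $h\ge0$,*
$$\mathbb E\sum_{i_1,\dots,i_k\ \mathrm{distinct}}m_{i_1}(t)\,h\big(x_{i_1}(t),\dots,x_{i_k}(t)\big)\le C_kN^k\int_{\mathbb T^k}h .$$

*Proof.* Let $\Lambda_k(t)$ be the best constant at time $t$. For fixed $N$ it is bounded on $[0,T]$. Indeed, only finitely many lists of masses occur, and the heat flow and the jump kernels act boundedly on bounded densities.

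It suffices to consider smooth $h$. For $s\le t$ define
$$h_s(\mathbf x,\mathbf m)=\int\prod_{l=1}^kD_{m_l}^{d/2}\,p_{D_{m_l}(t-s)}(x_l-y_l)\,h(\mathbf y)\,d\mathbf y .$$
The Gaussian series for $p$ shows that $D^{d/2}p_{D\tau}(x)$ increases with $D$. Hence $h_s$ is nonincreasing in every mass. Put $\bar h_s=h_s(\cdot,1,\dots,1)$, so that $h_s\le\bar h_s$ and $\int\bar h_s\lesssim\int h$.

Apply Dynkin's formula to the sum of $m_{i_1}h_s$ over tuples of distinct particles. The diffusion terms cancel the time derivative.

Coagulation contributes a nonpositive drift. Tuples containing both parents disappear. For a tuple containing the product in the first position, the placement probability times the new mass equals the mass of the corresponding parent. In any other position, the placement probability is at most one. In each case $h_s$ decreases because the mass increases.

For fragmentation we discard the negative terms. Tuples containing exactly one fragment contribute at most $CN^k\Lambda_k(s)\int h$. Tuples containing both fragments, which occur only for $k\ge2$, contribute at most
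$$CN^{k-1}\Lambda_{k-1}(s)\max_{l\ne l'}\int V_\varepsilon(x_l-x_{l'})\,\bar h_s\,d\mathbf x\lesssim N^{k-1}\Lambda_{k-1}(s)\,\|p_{2D_1(t-s)}*V_\varepsilon\|_\infty\int h .$$
Here the single mass factor of a fragment is bounded by the mass of its parent.

In both dimensions,
$$\int_0^T\|p_{2D_1\tau}*V_\varepsilon\|_\infty d\tau\lesssim\int_0^T(\varepsilon^{-d}\wedge\tau^{-d/2})\,d\tau\lesssim N.$$
The initial term is at most $CN^k\int h$, and $h_t\ge D_\infty^{kd/2}h$. Therefore
$$\Lambda_k(t)\lesssim1+\int_0^t\Lambda_k(s)ds+\mathbf 1_{k\ge2}\sup_{s\le t}\Lambda_{k-1}(s).$$
Gronwall's lemma and induction on $k$ complete the proof. ∎

## 4. Smoluchowski's equation and its linearization

Define
$$\langle J,Q(a,a')\rangle=\tfrac12\sum_{m,n}\theta_{mn}\alpha_{mn}\int\tilde J_{mn}\,a_ma'_n,\qquad\langle J,\Gamma a\rangle=-\sum_{m,n}\theta_{mn}b_{mn}\int\tilde J_{mn}\,a_{m+n}.$$
Assumption 2.3 gives $[\Gamma a]\lesssim[a]$. The mild form of (1.1) is
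$$f_t=P_tf^0+\int_0^tP_{t-s}\big(Q(f_s,f_s)+\Gamma f_s\big)ds.\tag{4.1}$$

**Proposition 4.1.** *Equation (4.1) has a unique solution for which $\sum_mm^2|f_m|$ is bounded on $[0,T]\times\mathbb T$. It is nonnegative, and $\sum_mm^2|\partial^\beta f_m|$ is bounded for every $\beta$. In particular, $[f_t](\xi)\lesssim\langle\xi\rangle^{-K}$.*

*Proof.* Since $p_{D_mt}\lesssim p_{D_1t}$, the operators $P_t$ are uniformly bounded for the norm $\sup_x\sum_mm^2|a_m(x)|$. The operator $\Gamma$ is also bounded for this norm. Pointwise,
$$\sum_mm^2|Q(a,a')_m|\lesssim\sum_m m^2|a_m|\sum_n|a'_n|+\sum_m|a_m|\sum_n n^2|a'_n|.$$
Picard iteration gives local existence and uniqueness. Adding a large multiple of $f$ to both sides of the differential equation makes the iteration preserve nonnegativity.

Test the equation with $g_s(x,m)=D_m^{d/2}p_{D_m(t-s)}(x-y)$. This function is nonincreasing in $m$, so $\tilde g\le0$ and coagulation has a favorable sign. We obtain
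$$\Big\|\sum_mf_m(t)\Big\|_\infty\lesssim1+\int_0^t\Big\|\sum_mf_m(s)\Big\|_\infty ds.$$
Thus $\sum_mf_m$ is bounded up to time $T$. The weighted norm then satisfies a linear Gronwall inequality, and so does each derivative in turn. ∎

Let $A_s^*$ be the adjoint of $a\mapsto2Q(f_s,a)+\Gamma a$:
$$(A_s^*J)_m=\sum_n\theta_{mn}\alpha_{mn}f_n(s)\tilde J_{mn}-\sum_{k+n=m}\theta_{kn}b_{kn}\tilde J_{kn}.$$
It is bounded on $\ell^\infty(\mathbb N;C^j(\mathbb T))$ for every $j$. For smooth $J$ and $t\le T$, Picard iteration therefore gives a unique admissible solution of
$$\partial_sJ_s+\mathcal DJ_s+A_s^*J_s=0\quad(0\le s\le t),\qquad J_t=J.\tag{4.2}$$

**Definition 4.2.** The *fluctuation process* $\Xi$ is the centered Gaussian process, indexed by times and smooth test functions, with covariance
$$\operatorname{Cov}\big(\langle J,\Xi_t\rangle,\langle J',\Xi_{t'}\rangle\big)=\langle J_0J'_0,f^0\rangle+\int_0^{t\wedge t'}\mathcal Q_s(J_s,J'_s)\,ds .$$
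Here $J_s$ and $J'_s$ solve (4.2) with the respective terminal data, and $\mathcal Q_s(\cdot,\cdot)$ is the polarization of (1.2).

Equivalently, $\Xi$ is the solution, defined by duality, of
$$d\Xi=\big(\mathcal D\Xi+2Q(f,\Xi)+\Gamma\Xi\big)dt+d\mathcal W,$$
where $\mathcal W$ is a Gaussian martingale with variance rate (1.2), independent of $\Xi_0$.

## 5. Main result: Rigorous statement

Put $\nu_t=\mu_t-f_t$.

**Theorem 5.1 (Fluctuation limit).** *Let $d\in\{2,3\}$, and suppose that Assumptions 2.2–2.4 hold. For any times $t_1,\dots,t_p\ge0$ and smooth test functions $J^1,\dots,J^p$,*
$$\big(\sqrt N\,\langle J^l,\nu_{t_l}\rangle\big)_{l\le p}\longrightarrow\big(\langle J^l,\Xi_{t_l}\rangle\big)_{l\le p}\qquad\text{in law as }N\to\infty .$$

**Remark 5.2.** The monotonicity of $D_m$ is used only in Lemma 3.1 and Proposition 4.1.

*Question.* Does the theorem extend to the Stokes–Einstein diffusivities $D_m=m^{-1/3}$? In which dimensions $d\ge4$ can one still center at $f$?

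## 6. Fluctuation limit

### 6.1. Martingales

Fix $\rho\in[N^{-1/3},N^{-1/7}]$. Subscripts $ij$ refer to the masses $m_i,m_j$, and $c_{ij}=c_{m_im_j}(x_i,x_j)$.

Each reaction has two associated positions $x,y$: those of the merging particles, or those of the fragments. Put
$$W=\sum_k\big(\omega(x-x_k)+\omega(y-x_k)\big),$$
where $k$ runs over the particles not taking part. Let $\mathcal R[X]$ be the sum of $X$ over all possible reactions, weighted by their rates.

Expand the powers below, group equal indices, and apply Lemma 3.1 and (2.4). For each fixed integer $p\ge1$, this gives
$$\begin{gathered}\mathbb E\mathcal R[1]\lesssim N,\qquad\mathbb E\mathcal R[W^p]\preceq N\rho^2,\\ \mathbb E\sum_i\Big(\sum_{j\ne i}\omega'(x_i-x_j)\Big)^2\preceq N,\qquad\mathbb E\sum_i\Big(\sum_{j\ne i}\omega(x_i-x_j)\Big)^2\preceq N\rho^2.\end{gathered}\tag{6.1}$$
These bounds remain true if each expanded term is multiplied by the mass of one particle occurring in it.

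Below, $\mathcal E_s$ and $\mathcal G_s$ denote nonnegative functions of the configuration with $\mathbb E\mathcal E_s+\mathbb E\mathcal G_s\preceq1$. They do not depend on the test function.

Let $q_{mn}=q_{nm}$ be smooth even functions with $|q_{mn}|\le\omega$ and $|\nabla q_{mn}|\le\omega'$. Define
$$\Pi(q,H)=\frac1N\sum_{i<j}q_{ij}(x_i-x_j)H_{ij}(c_{ij}).$$
Lemma 3.1 gives $\mathbb E|\Pi(q,H)|\preceq\rho^2\|H\|_\infty$.

**Lemma 6.1.** *We have*
$$\begin{aligned}L\Pi(q,H)={}&\frac1N\sum_{i<j}\Big(D^+_{ij}\Delta q_{ij}-\frac{\alpha_{ij}}NV_\varepsilon q_{ij}\Big)(x_i-x_j)\,H_{ij}(c_{ij})\\&+\frac1N\sum_i\sum_{m+n=m_i}b_{mn}H_{mn}(x_i)\int V_\varepsilon q_{mn}+\Pi(q,D^c\Delta H)+e,\end{aligned}$$
*where $|e|\le\rho^2\mathcal E_s|H|_\rho$. The martingale part of $\Pi(q,H)$ has predictable quadratic variation rate at most $N^{-1}\mathcal G_s|H|_\rho^2$.*

*Proof.* The diffusion terms are given by (2.6). Coagulation removes the term of the merging pair, and fragmentation creates a term for the two fragments. Evaluating $H$ at $x_i$ in the latter costs $O(\varepsilon\|\nabla H\|_\infty)$, and $\varepsilon\le\rho^3$.

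The pairs containing a particle that does not take part change $\Pi$ by at most $CN^{-1}W\|H\|_\infty$. So (6.1) gives the bound on $e$.

Finally, jumps are at most $CN^{-1}(1+W)\|H\|_\infty$, and
$$N|\nabla_{x_i}\Pi|\le\sum_{j\ne i}\big(\omega'\|H\|_\infty+\omega\|\nabla H\|_\infty\big)(x_i-x_j).$$
The quadratic variation bound also follows from (6.1). ∎

Define the interaction at range $\rho$ by
$$B_\rho(H;a,a')=\tfrac12\sum_{m,n}\theta_{mn}\alpha_{mn}\iint k_\rho(x-y)H_{mn}(c_{mn}(x,y))\,a_m(dx)\,a'_n(dy).$$
Put $\langle J,Q_\rho(a,a')\rangle=B_\rho(\tilde J;a,a')$. Let $B_0$ be the same form with $k_\rho$ replaced by $\delta_0$, so that $Q_0=Q$.

**Proposition 6.2.** *Let $F_s(J)=\langle J,\mu_s\rangle+\Pi_s(\varphi,\tilde J)$. There is a distribution-valued martingale $M=M^\rho$ such that, for admissible $J$,*
$$\begin{aligned}F_t(J_t)-F_0(J_0)=\int_0^t\Big\{&\langle(\partial_s+\mathcal D)J,\mu\rangle+\langle J,Q_\rho(\mu,\mu)+\Gamma\mu\rangle\\&+\Pi\big(\varphi,(\partial_s+D^c\Delta)\tilde J\big)+\langle J,e_s\rangle\Big\}ds+M_t(J).\end{aligned}\tag{6.2}$$
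*Here $M_t(J)=\int_0^t\langle J_s,dM_s\rangle$ and $|\langle J,e_s\rangle|\le\rho^2\mathcal E_s|J|_\rho$. Write $M=M^B+M^S$, where $M^B$ is the Brownian part of $\mu$. Then:*

*(a) For predictable smooth $J$,*
$$d\langle M^B(J)\rangle=N^{-1}\langle2D|\nabla J|^2,\mu\rangle\,ds,\qquad d\langle M^S(J)\rangle\le N^{-1}\mathcal G_s|J|^2_\rho\,ds.$$

*(b) $M_m=0$ for $m>\bar MN$, and*
$$\sum_mm\,d\langle\hat M^B_m(\xi)\rangle\lesssim N^{-1}|\xi|^2ds,\qquad\sum_mm\,d\langle\hat M^S_m(\xi)\rangle\le N^{-1}\mathcal G_s(1+\rho^2|\xi|^2)\,ds.$$

*(c) Each jump of $M$, and the coefficient in $M$ of each driving Brownian motion, is supported in a spatial ball of radius $2\rho$.*

*Proof.* Up to errors allowed in $e_s$,
$$L\langle J,\mu\rangle=\langle\mathcal DJ,\mu\rangle+\frac1{N^2}\sum_{i<j}\alpha_{ij}V_\varepsilon(x_i-x_j)\tilde J_{ij}(c_{ij})-\frac1N\sum_i\sum_{m+n=m_i}b_{mn}\tilde J_{mn}(x_i).$$
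Add Lemma 6.1 with $q=\varphi$ and $H=\tilde J$. Since $\varphi=1-U$ on the support of $V_\varepsilon$, (2.3) gives
$$D^+\Delta\varphi-N^{-1}\alpha V_\varepsilon\varphi=N^{-1}\alpha\,(\theta^Nk_\rho-V_\varepsilon),\qquad\int V_\varepsilon\varphi=1-\theta^N.$$
The singular terms cancel. Replacing $\theta^N$ by $\theta$ gives an allowed error, by (2.2). As $k_\rho(0)=0$, the remaining sum over pairs is exactly $\langle J,Q_\rho(\mu,\mu)\rangle$. This proves (6.2).

The martingale is determined by the gradients
$$N\nabla_{x_i}F=\nabla J_{m_i}(x_i)+\sum_{j\ne i}\Big(\nabla\varphi_{ij}\,\tilde J_{ij}(c_{ij})+\lambda_{ij}\varphi_{ij}\nabla\tilde J_{ij}(c_{ij})\Big)\tag{6.3}$$
and by the jumps
$$N(F_s-F_{s-})=\pm U_{mn}(x-y)\,\tilde J_{mn}(x)+O\big(\varepsilon\|\nabla J\|_\infty+W\|J\|_\infty\big).\tag{6.4}$$
The sign is $+$ for coagulation and $-$ for fragmentation. Part (a) follows from (6.1). Part (c) holds because $\varphi$ is supported in the ball of radius $\rho$.

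For (b), each Fourier coefficient of a gradient or a jump is a sum of terms $z_\iota$, each carried by a single mass $m(\iota)$. This mass is at most the sum of the masses of the particles in that term. Now
$$\sum_mm\Big|\sum_{m(\iota)=m}z_\iota\Big|^2\le\Big(\sum_\iota|z_\iota|\Big)\Big(\sum_\iota m(\iota)|z_\iota|\Big).$$
So the version of (6.1) with one mass factor gives the bound for $M^S$. The bound for $M^B$ uses only the total mass. ∎

### 6.2. Identifying the limit

**Lemma 6.3.** *For smooth $H$ and $|\sigma|\le2$,*
$$|B_\rho(H;a,a')|\preceq\|a\|_{\rho,-\sigma}\|a'\|_{\rho,\sigma},\qquad|(B_\rho-B_0)(H;f_s,a)|\preceq\rho^2\sup_\xi[a](\xi).\tag{6.5}$$
*Moreover,*
$$[Q_\rho(a,a')](\zeta)\lesssim\sum_{\xi+\eta=\zeta}\max_{0\le\lambda\le1}|\hat k_\rho(\xi-\lambda\zeta)|\,[a](\xi)[a'](\eta).\tag{6.6}$$

*Proof.* Expanding in Fourier series gives
$$B_\rho(H;a,a')=\tfrac12\sum_{m,n}\theta_{mn}\alpha_{mn}\sum_{\xi,\eta}\hat k_\rho\big(\xi-\lambda_{mn}(\xi+\eta)\big)\,\hat H_{mn}(-\xi-\eta)\,\hat a_m(\xi)\,\hat a'_n(\eta).\tag{6.7}$$
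This implies (6.6). For smooth $H$, (2.5) shows that
$$|\hat k_\rho\hat H|\preceq(1+\rho|\xi|)^{-K}\langle\xi+\eta\rangle^{-K}.$$
Young's inequality gives the first bound in (6.5). For the second, use $|\hat k_\rho(\cdot)-1|\preceq\rho^2|\cdot|^2$ and the rapid decay of $\hat H$ and $[f_s]$. ∎

The following is the main estimate. Its proof is given in Section 7. Recall that $\delta=N^{-2/7}$.

**Proposition 6.4.** *We have $|\!|\!|\nu|\!|\!|_\delta=\tilde O(N^{-1/14})$. For every admissible $H$ and $t\le T$,*
$$\sqrt N\int_0^tB_\delta(H_s;\nu_s,\nu_s)\,ds\longrightarrow0\qquad\text{in probability}.$$

For the rest of this section we take $\rho=\delta$.

**Lemma 6.5.** *If $J_s$ solves (4.2), then*
$$\langle J_t,\nu_t\rangle=\langle J_0,\nu_0\rangle+M_t(J)+o_{\mathbb P}(N^{-1/2}).$$

*Proof.* In (6.2), the terms containing $\Pi$ or $e$ are $\tilde O(\delta^2)=\tilde O(N^{-4/7})$. Subtract the equation for $f$, and write
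$$Q_\delta(\mu,\mu)-Q(f,f)=2Q(f,\nu)+(Q_\delta-Q)(f,f+2\nu)+Q_\delta(\nu,\nu).$$
The terms linear in $\nu$ with coefficient $\partial_s+\mathcal D+A_s^*$ cancel by (4.2). The second term on the right contributes $\tilde O(\delta^2)$ by (6.5), since $f$ and $\mu$ have bounded total variation. Proposition 6.4 handles the last term. ∎

**Lemma 6.6.** *If $J$ is admissible on $[t_0,t_1]$, then*
$$N\int_{t_0}^{t_1}d\langle M(J)\rangle\longrightarrow\int_{t_0}^{t_1}\mathcal Q_s(J_s)\,ds\qquad\text{in probability}.$$

*Proof.* Put $H=\tilde J^2$, and square (6.3) and (6.4). Keep the terms $|\nabla J|^2$, $|\nabla\varphi_{ij}|^2H$ and $U^2H$. By Lemma 3.1, (2.4) and (6.1), the remaining terms contribute $\preceq\delta$ in mean. Thus, up to such an error, $N\,d\langle M(J)\rangle/ds$ equals
$$\begin{aligned}\langle2D|\nabla J|^2,\mu\rangle&+\frac1N\sum_{i<j}\Big(2D^+_{ij}|\nabla\varphi_{ij}|^2+\frac{\alpha_{ij}}NV_\varepsilon U_{ij}^2\Big)(x_i-x_j)\,H_{ij}(c_{ij})\\&+\frac1N\sum_i\sum_{m+n=m_i}b_{mn}H_{mn}(x_i)\int V_\varepsilon U_{mn}^2 .\end{aligned}\tag{6.8}$$

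Now apply Lemma 6.1 to a second corrector, $q=\varphi^2-\varphi$. It satisfies $|q|\le\omega$ and $|\nabla q|\le\omega'$, and it equals $U^2-U$ on the support of $V_\varepsilon$. By (2.3),
$$D^+\Delta q-\frac\alpha NV_\varepsilon q=2D^+|\nabla\varphi|^2+\frac\alpha NV_\varepsilon U^2-\frac{\alpha\theta^N}N(1-2\varphi)k_\delta .$$
Also $\int V_\varepsilon q=\int V_\varepsilon U^2-\theta^N$, and $\varphi\preceq(N\delta)^{-1}$ on the support of $k_\delta$. Hence (6.8) equals
$$\langle2D|\nabla J|^2,\mu\rangle+B_\delta(H;\mu,\mu)+\sum_{m,n}\theta_{mn}b_{mn}\int H_{mn}\,d\mu_{m+n}+(\partial_s+L)\Pi(q,H),$$
up to an error that tends to zero in mean.

The time integral of the last term consists of two boundary terms, which are $\tilde O(\delta^2)$, and a martingale, which is $\tilde O(N^{-1/2})$. In the other terms we may replace $\mu$ by $f$ and $B_\delta$ by $B_0$, by (6.5) and the first assertion of Proposition 6.4. The result is (1.2). ∎

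### 6.3. Proof of Theorem 5.1

We use the following form of the martingale central limit theorem [12, Theorem VIII.3.22]. Let $X^N$ be square integrable martingales starting at zero. Suppose that $\langle X^N\rangle_t\to C(t)$ in probability on a dense set of times containing $T$, where $C$ is deterministic and continuous. Suppose also that the expected sum of the fourth powers of the jumps tends to zero. Then $X^N_T$ converges in law to $\mathcal N(0,C(T))$.

Take $T\ge\max_lt_l$. By the Cramér–Wold device, it suffices to consider $\sum_l\sqrt N\langle J^l,\nu_{t_l}\rangle$. Let $J^l_s$ solve (4.2) with terminal time $t_l$, and put $J_s=\sum_l\mathbf 1_{s\le t_l}J^l_s$. By Lemma 6.5, the sum equals
$$\sqrt N\langle J_0,\nu_0\rangle+\sqrt N\,M_T(J)+o_{\mathbb P}(1).$$

The first term converges to $\mathcal N(0,\langle J_0^2,f^0\rangle)$, by the central limit theorem for Poisson processes. Lemma 6.6, applied between consecutive $t_l$, identifies the limiting quadratic variation of the second term. By (6.4) and (6.1), the expected sum of the fourth powers of its jumps is at most $CN^{-2}\sup_s\mathbb E\mathcal R[(1+W)^4]$, which tends to zero.

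Every subsequence has a further subsequence along which these two hypotheses hold conditionally on the initial configuration, almost surely. Hence the conditional law of $\sqrt NM_T(J)$ converges in probability to $\mathcal N\big(0,\int_0^T\mathcal Q_s(J_s)ds\big)$. The two terms are therefore asymptotically independent. Their total variance is the one in Definition 4.2. ∎

## 7. Estimate of the quadratic term

It remains to prove Proposition 6.4.

### 7.1. Decomposition of the empirical measure

**Lemma 7.1.** *Let $N^{-1/3}\le\rho\le r\le1$. Consider a measure*
$$\pi=N^{-2}\sum_{i\ne j}\ \sum_{k\in\{m_i,\,m_j,\,m_i+m_j\}}z_{ijk}\,\delta_{(c_{ij},k)},\qquad|z_{ijk}|\le h(x_i-x_j),$$
*where $h$ is deterministic, even and supported in $\{|x|\le\rho\}$. Then*
$$\mathbb E\|\pi\|_r^2\preceq\|h\|_{L^1}^2+N^{-1}\|h\|_{L^2}^2,\qquad\mathbb E\|\mu_t\|_r^2\preceq1 .$$

*Proof.* Let $\beta_r\ge0$ be the kernel of $(1-r^2\Delta)^{-3}$ on $\mathbb T$. It is the periodization of a bounded, exponentially decaying kernel rescaled by $r$. Hence $\bar\beta_r(x)=\sup_{|y|\le2r}\beta_r(x+y)$ satisfies $\int\bar\beta_r\lesssim1$ and $\bar\beta_r\lesssim r^{-3}$. By (3.1) and Parseval's identity,
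$$\|\pi\|_r^2\preceq N^{-4}\sum_{i\ne j}\sum_{i'\ne j'}(m_i+m_j)\,h(x_i-x_j)\,h(x_{i'}-x_{j'})\,\bar\beta_r(x_i-x_{i'}).$$
Apply Lemma 3.1 according to the number of shared indices:

* Disjoint pairs contribute $C\|h\|_{L^1}^2$.
* Pairs sharing one index contribute $CN^{-1}r^{-3}\|h\|_{L^1}^2$.
* Equal pairs contribute $CN^{-2}r^{-3}\|h\|_{L^2}^2$.

Since $Nr^3\ge1$, the first bound follows. The same argument with single particles gives $\mathbb E\|\mu_t\|_r^2\preceq1+N^{-1}r^{-3}$. ∎

Define the stochastic convolution
$$Y_t=Y^\rho_t=P_t\nu_0+\int_0^tP_{t-s}\,dM^\rho_s .$$

**Lemma 7.2.** *Uniformly in $\xi$,*
$$\sup_{t\le T}\mathbb E\,[Y_t](\xi)^2\preceq N^{-1},\qquad\mathbb E\sup_{t\le T}[Y_t](\xi)^2\preceq N^{-1}\langle\xi\rangle(1+\rho|\xi|).$$

*Proof.* For the initial term, $\mathbb E[\nu_0](\xi)^2\lesssim N^{-1}\sum_mm^2\int f^0_m$. For the stochastic integral at a fixed time, use (3.1), Proposition 6.2(b) and
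$$\int_0^T\langle\xi\rangle^2e^{-2D_\infty\tau|\xi|^2}d\tau\lesssim1.$$
This proves the first bound.

For the second, treat $M^S$ and $M^B$ separately. Integration by parts shows that each Fourier coefficient of $\int_0^tP_{t-s}dM^S_s$ is bounded by $2\sup_s|\hat M^S_m(s,\xi)|$. Doob's inequality and (3.1) give a contribution $\preceq N^{-1}(1+\rho^2|\xi|^2)$.

Let $Z=\int_0^\cdot P_{\cdot-s}dM^B_s$ and $z_t=\sum_mm|\hat Z_m(t,\xi)|^2$. The fixed-time calculation gives $\mathbb Ez_t\lesssim N^{-1}$. By Itô's formula, $z_t^2-\mathcal A_t$ is a local supermartingale, where $\mathcal A_t=CN^{-1}|\xi|^2\int_0^tz_sds$.

Lenglart's inequality [18, Proposition IV.4.7] says that a nonnegative continuous process $X$ dominated in this way, with $X_0=\mathcal A_0=0$, satisfies $\mathbb E\sup_{t\le T} X_t^{1/2}\le3\,\mathbb E\mathcal A_T^{1/2}$. Taking $X=z^2$ gives $\mathbb E\sup_tz_t\lesssim N^{-1}|\xi|$. Now apply (3.1). ∎

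**Lemma 7.3.** *We can write $\nu=Y^\rho+R^\rho+v^\rho$, where*
$$v^\rho_t=\int_0^tP_{t-s}u_s\,ds,\qquad u=Q_\rho(\mu,\mu)+\Gamma\mu-Q(f,f)-\Gamma f .$$
*For $\rho\le r\le N^{-1/7}$,*
$$|\!|\!|Y^\rho|\!|\!|_r=\tilde O(N^{-1/2}r^{-3/2}),\qquad|\!|\!|R^\rho|\!|\!|_r=\tilde O(\rho^2r^{-1/2}),\qquad|\!|\!|u|\!|\!|_r=\tilde O(1).$$

*Proof.* Apply (6.2) with $J_s=P_{t-s}J$, and subtract (4.1). This gives the decomposition, with
$$R_t=-\pi_t+P_t\pi_0+\int_0^tP_{t-s}(\Delta\pi'_s+e_s)\,ds .$$
Here $\langle J,\pi\rangle=\Pi(\varphi,\tilde J)$ and $\langle\Delta J,\pi'\rangle=\Pi\big(\varphi,D^c\Delta\tilde J-\widetilde{\mathcal DJ}\big)$.

Both $\pi$ and $\pi'$ are measures as in Lemma 7.1, with $h=CN\omega$. By (2.4), their squared norms have mean $\preceq\rho^4+\rho/N\lesssim\rho^4$. The function $\tau\mapsto|\xi|^2e^{-D_\infty\tau|\xi|^2}$ has integral bounded uniformly in $\xi$. Young's inequality in time, applied to each mode, therefore bounds the contribution of $\pi'$ by $C|\!|\!|\pi'|\!|\!|_r$.

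Next, $[e_s](\xi)\lesssim\rho^2\mathcal E_s(1+\rho|\xi|)$, so
$$\|P_\tau e_s\|_r\lesssim\rho^2\mathcal E_s\,(\tau+r^2)^{-3/4}.$$
The last factor has $L^2(0,T)$ norm $O(r^{-1/2})$. This proves the bound on $R$.

The bound on $u$ follows from Lemma 7.1 with $h=C|k_\rho|$. The bound on $Y$ follows from Lemma 7.2. ∎

### 7.2. A preliminary rate of convergence

Recall that $\ell=N^{-1/7}$.

**Lemma 7.4.** $|\!|\!|\nu|\!|\!|_\ell=\tilde O(\ell^2)$.

*Proof.* Use Lemma 7.3 with $\rho=r=N^{-1/5}$. We first show that, for $r^2\le\tau\le T$,
$$\|P_\tau Q_r(a,a)\|_r\preceq\tau^{-3/4}\|a\|_r^2,\qquad\|P_\tau(2Q_r(f,a)+\Gamma a)\|_r\lesssim\tau^{-1/2}\|a\|_{\sqrt\tau}.\tag{7.1}$$

If $\xi+\eta=\zeta$, then $w_r(\xi)$ and $w_r(\eta)$ are both at most $Cw_r(\zeta)w_r(\xi-\lambda\zeta)$. Thus (6.6), (2.5) and the Cauchy–Schwarz inequality give
$$[Q_r(a,a)](\zeta)\preceq w_r(\zeta)^2\|a\|_r^2 .$$
Multiplying by the heat factor and summing squares proves the first estimate.

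For the second, insert $|\hat k_r(\xi-\lambda\zeta)|\lesssim\langle\xi\rangle\langle\zeta\rangle$ and $w_{\sqrt\tau}(\eta)\lesssim\langle\xi\rangle^3w_{\sqrt\tau}(\zeta)$ into (6.6). Then use Young's inequality, the decay of $[f]$, and
$$\langle\zeta\rangle\, w_{\sqrt\tau}(\zeta)\,e^{-D_\infty\tau|\zeta|^2}\lesssim\tau^{-1/2}.$$
This estimate carries no logarithmic factor.

In the integral defining $v_t$, use $\|P_{t-s}u_s\|_r\le\|u_s\|_r$ when $t-s<r^2$. For the remaining times, write
$$u=(Q_r-Q)(f,f)+2Q_r(f,\nu)+\Gamma\nu+Q_r(\nu,\nu),\qquad\nu=Y+R+v .$$
The first term in $u$ has norm $\preceq r^2$, by (6.7) and (2.5). With $y(t)=\|v_t\|_r$, (7.1) gives
$$y(t)\le A(t)+C\int_0^t\frac{y(s)}{(t-s)^{1/2}}\,ds+C_N\int_0^{(t-r^2)^+}\frac{y(s)^2}{(t-s)^{3/4}}\,ds,\qquad C_N\preceq1,$$
where $A$ collects all terms not involving $v$.

The function $\tau^{-3/4}$ has $L^2(r^2,T)$ norm $O(r^{-1/2})$. By Lemmas 7.2 and 7.3 and the inequalities of Minkowski and Young,
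$$\|A\|_{L^2(0,T)}=\tilde O\Big(r^2+N^{-1/2}\!\int_{r^2}^T\tau^{-5/4}d\tau+r^{3/2}+r^{-1/2}\big(N^{-1}r^{-3}+r^3\big)\Big)=\tilde O(N^{-3/10}).$$
The first term accounts for the short times and for $(Q_r-Q)(f,f)$. The next two are linear in $Y$ and in $R$, respectively. The last is quadratic in $Y$ and $R$.

Choose $\gamma$, independent of $N$, such that $C\int_0^\infty\tau^{-1/2}e^{-\gamma\tau}d\tau\le\frac12$. The continuous function $X(t)=\|e^{-\gamma s}y(s)\|_{L^2(0,t)}$ starts at zero and satisfies
$$X(t)\le\|A\|_{L^2(0,T)}+\tfrac12X(t)+C'_NX(t)^2,\qquad C'_N\preceq N^{1/10}.$$
With probability tending to one, $\|A\|_{L^2}\le N^{-2/7}$. On this event, for large $N$, the inequality prevents $X$ from reaching $4N^{-2/7}$. Hence $|\!|\!|v|\!|\!|_r=\tilde O(N^{-2/7})$.

Finally, $|\!|\!|R|\!|\!|_r=\tilde O(N^{-3/10})$ and $|\!|\!|Y|\!|\!|_\ell=\tilde O(N^{-2/7})$. Since $r\le\ell$, the lemma follows. ∎

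### 7.3. Changing the range from $\delta$ to $\ell$

From now on, $Y$, $R$, $v$ and $M$ are taken with $\rho=N^{-1/3}$. In particular $\rho/\delta\to0$.

**Lemma 7.5.** *For admissible $H$ and $t\le T$,*
$$\int_0^tB_\delta(H_s;Y_s,Y_s)\,ds=\tilde O(N^{-4/7}).$$

*Proof.* Put $g=(\chi_\ell-\chi_\delta)G$. This function is smooth, vanishes on $\{|x|\le\delta/2\}$, and satisfies $\Delta g=k_\ell-k_\delta$. By (2.5) and $\|g\|_{L^1}\preceq\ell^2$,
$$|\hat g(\xi)|\preceq\langle\xi\rangle^{-2}(1+\delta|\xi|)^{-K}.\tag{7.2}$$
Define the symmetric bilinear form
$$\Theta_s(a,a')=\tfrac12\sum_{m,n}\frac{\theta_{mn}\alpha_{mn}}{D^+_{mn}}\iint g(x-y)\,H_{mn}(s,c_{mn}(x,y))\,a_m(dx)\,a'_n(dy).$$
Let $\Theta'_s$ be the same form with $(\partial_s+D^c\Delta)H$ in place of $H$.

We apply Itô's formula to $\Theta_s(Y_s,Y_s)$. This is legitimate because the kernel is smooth and, for fixed $N$, the martingale $M$ has finitely many mass components, each in a negative Sobolev space.

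The bracket term is obtained by evaluating $\Theta_s(a,a)$ at the jumps and Brownian coefficients $a$ of $M$. By Proposition 6.2(c), each such $a$ has support of diameter at most $4\rho<\delta/2$. The kernel vanishes near the product of this support with itself, so the bracket term is zero. Using (2.6), we obtain
$$\begin{aligned}\int_0^tB_\delta(H;Y,Y)\,ds={}&\int_0^t\big(B_\ell(H;Y,Y)+\Theta'_s(Y,Y)\big)ds\\&+\Theta_0(Y_0,Y_0)-\Theta_t(Y_t,Y_t)+2M_t(\psi),\end{aligned}\tag{7.3}$$
where $\psi_s(x,m)=\Theta_s(\delta_{(x,m)},Y_{s-})$.

By (6.5) and Lemma 7.3, the term with $B_\ell$ is $\tilde O(N^{-1}\ell^{-3})=\tilde O(N^{-4/7})$. Formula (6.7), with $\hat g$ in place of $\hat k_\rho$, together with (7.2) and Lemma 7.2, gives
$$\mathbb E|\Theta_s(Y_s,Y_s)|+\mathbb E|\Theta'_s(Y_s,Y_s)|\preceq N^{-1}\sum_\xi\langle\xi\rangle^{-2}(1+\delta|\xi|)^{-K}\lesssim N^{-1}\delta^{-1}=N^{-5/7}.$$

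It remains to estimate $M_t(\psi)$. The same Fourier formula shows, uniformly in $m$, that
$$|\hat\psi_m(s,\xi)|\preceq\Psi_s(\xi):=\langle\xi\rangle^{-2}(1+\delta|\xi|)^{-K}\sum_\eta\langle\xi-\eta\rangle^{-K}[Y_{s-}](\eta).$$
Put $\Phi_s(\xi)=w_\delta(\xi)\langle\xi\rangle\Psi_s(\xi)$. The two bounds of Lemma 7.2, summed over $\xi$, yield
$$\begin{gathered}\sup_s|\psi_s|_\rho=\tilde O(N^{-1/2}\delta^{-3/2}),\qquad\sup_s\|\Phi_s\|_{\ell^1}=\tilde O(N^{-1/2}\delta^{-5/2}),\\ \int_0^T\|\Phi_s\|_{\ell^2}^2\,ds=\tilde O(N^{-1}\delta^{-1}).\end{gathered}\tag{7.4}$$

By Proposition 6.2(a) and the first bound in (7.4),
$$\langle M^S(\psi)\rangle_T=\tilde O(N^{-2}\delta^{-3}).$$
For the Brownian part, use $w_\delta(\xi-\xi')\lesssim w_\delta(\xi)w_\delta(\xi')$ and Young's inequality:
$$\langle|\nabla\psi_s|^2,\mu_s\rangle\preceq\sum_{\xi,\xi'}|\xi|\Psi_s(\xi)\,|\xi'|\Psi_s(\xi')\,[\mu_s](\xi-\xi')\lesssim\|\Phi_s\|_{\ell^1}\|\Phi_s\|_{\ell^2}\|\mu_s\|_\delta .$$
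Integrating in time and applying (7.4) and Lemma 7.1 gives
$$\langle M^B(\psi)\rangle_T=\tilde O(N^{-2}\delta^{-3}).$$

Since $N^{-2}\delta^{-3}=N^{-8/7}$, stopping the quadratic variation and applying Doob's inequality shows that $M_t(\psi)=\tilde O(N^{-4/7})$. Substitution into (7.3) completes the proof. ∎

*Proof of Proposition 6.4.* Lemmas 7.2 and 7.3 give
$$|\!|\!|Y|\!|\!|_\delta=\tilde O(N^{-1/14}),\qquad|\!|\!|Y|\!|\!|_{\delta,-7/4}=\tilde O(N^{-1/2}),\qquad|\!|\!|R|\!|\!|_\delta=\tilde O(N^{-11/21}).$$

We have two bounds on $v$. Young's inequality in time, applied to each mode, gives
$$|\!|\!|v|\!|\!|_{\delta,2}\lesssim|\!|\!|u|\!|\!|_\delta=\tilde O(1).$$
Since $v=\nu-Y-R$, Lemmas 7.3 and 7.4 give $|\!|\!|v|\!|\!|_\ell=\tilde O(\ell^2)$. Splitting the frequencies at $|\xi|=1/\ell$, we obtain for $0\le\sigma\le2$
$$|\!|\!|v|\!|\!|_{\delta,\sigma}\lesssim\ell^{-\sigma}|\!|\!|v|\!|\!|_\ell+\ell^{2-\sigma}|\!|\!|v|\!|\!|_{\delta,2}=\tilde O(\ell^{2-\sigma}).$$
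Taking $\sigma=0$ proves that $|\!|\!|\nu|\!|\!|_\delta=\tilde O(N^{-1/14})$.

Finally, expand $\int_0^tB_\delta(H;\nu,\nu)\,ds$ using $\nu=Y+R+v$.

* The term with $(Y,Y)$ is $\tilde O(N^{-4/7})$, by Lemma 7.5.
* The term with $(v,v)$ is $\tilde O(\ell^4)=\tilde O(N^{-4/7})$, by (6.5) with $\sigma=0$.
* The terms with $(Y,v)$ are $\tilde O(N^{-1/2}\ell^{1/4})$, by (6.5) with $\sigma=7/4$.
* Every term containing $R$ is $\tilde O(N^{-11/21})$, by (6.5) with $\sigma=0$.

Each of these is $o_{\mathbb P}(N^{-1/2})$. ∎
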